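# Sharp Ultraviolet Asymptotics of the Mass Shell in the Spinless, One-Particle Yukawa Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nucleon with relativistic kinetic energy, coupled with strength $g$ to a massive scalar field in three dimensions. Deckert and Pizzo proved, for small coupling and small total momentum, that its effective velocity is at most $C|g|^{1/2}$ in the limit of infinite ultraviolet cut-off $\Lambda$. We prove that the limit is zero for every $g\neq0$ and every momentum, uniformly in the bare mass, and we find the optimal rate. With $\alpha=g^2/4\pi^2$, the rate is $\Lambda^{-\alpha}$ for $\alpha<1$, $\Lambda^{-1}\log\Lambda$ for $\alpha=1$, and $\Lambda^{-1}$ for $\alpha>1$. It follows from matching upper and lower bounds on the entire mass shell, with constants depending only on $g$. For $\alpha<1$ we also prove that the mass shell, multiplied by $\Lambda^\alpha$, converges, and we compute its limiting shape.

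## 1 Introduction and Definition of the Model

The spinless, one-particle Yukawa model describes a single nucleon that emits and absorbs scalar mesons. Both kinds of particle have relativistic dispersion relations. In three dimensions the self-energy diverges with the ultraviolet cut-off $\Lambda$, and so does the number of mesons that accompany the nucleon. The question is whether the dressed nucleon can still move when $\Lambda\to\infty$.

Let $E(P)$ be the lowest energy at total momentum $P$. Deckert and Pizzo [DP] showed, for small $|g|$ and $|P|<P_{\max}<\frac12$, that
$$\limsup_{\Lambda\to\infty}|\nabla E(P)|\le C|g|^{1/2},\tag{1.1}$$
however the bare mass is made to depend on $\Lambda$. At fixed $g$ this still allows a non-zero limiting velocity. We obtain two results:

1. We determine $E(P)-E(0)$, and the maximal velocity on any ball of momenta, up to factors depending only on $g$. Neither $g$ nor $P$ has to be small. In particular, the left-hand side of (1.1) vanishes.
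2. For $0<g^2<4\pi^2$ we identify the limit of $\Lambda^{g^2/4\pi^2}(E(P)-E(0))$ and of its gradient.

The proofs use positivity in place of the iterative perturbation theory of [DP].

**Definition of the Model.** Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$ and annihilation and creation operators $b(k),b^*(k)$. Put
$$\psi(p):=\sqrt{p^2+m^2},\qquad \omega(k):=\sqrt{k^2+\mu^2},\qquad v(k):=\frac{g\,\mathbf 1(\kappa\le|k|<\Lambda)}{(2\pi)^{3/2}\sqrt{2\omega(k)}} .$$
With $H^f:=d\Gamma(\omega)$ and $P^f:=d\Gamma(k)$, the fiber Hamiltonian of [DP] is
$$H_P:=\psi(P-P^f)+H^f+\int dk\,v(k)\big(b(k)+b^*(k)\big).$$
We write
$$E(P):=\inf\operatorname{spec}H_P,\qquad \Delta(P):=E(P)-E(0),\qquad \alpha:=\frac{g^2}{4\pi^2}.$$
The **model parameters** range over
$$g\in\mathbb R\setminus\{0\},\qquad m>0,\qquad 0<\mu<\Lambda<\infty,\qquad 0\le\kappa\le\mu,\qquad P\in\mathbb R^3 .$$
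This contains the setting of [DP] as soon as $\Lambda>\mu$.

The closest earlier result is (1.1), and we know of no later improvement of it. Versions of the model with softer form factors were renormalized by Eckmann [E] and Fröhlich [F]. Gross [G2] studied the removal of the cut-off for a relativistic polaron at fixed total momentum. For two space dimensions see [Sl, HM]. A different obstruction to mass renormalization has recently been found for the Pauli–Fierz model [Fu].

We expand the semigroup into a point process of time intervals. This technique was developed for polarons by Mukherjee and Varadhan [MV], Betz and Polzer [BP], Polzer [P1, P2], and Desio and Seiringer [DS]. The papers [P1, DS] prove that $E$ is concave in $P^2$, for quadratic kinetic energy and form factors that exclude a sharp cut-off. Lemma 4.4 is our substitute for that property, and it refines an argument of Gross [G1]. The description of a rank-one vacuum perturbation used in Lemma 5.1 appears in [P2].

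**Notation.**

1. In Sections 1–4, unless stated otherwise, the positive constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $g$.
2. We define
$$\eta(s):=\min\Big\{1,\frac{s+\mu}{\Lambda}\Big\}^{\alpha},\qquad \ell(s):=\int_s^\infty\frac{\eta(r)}{r^2}\,dr,\qquad \tilde\eta(s):=s^2\int_s^\infty\frac{\eta(r)}{r^3}\,dr .$$
The function $s\ell(s)=\int_1^\infty\eta(sr)r^{-2}dr$ is non-decreasing. For $R\ge1$, monotonicity and Fubini's theorem give
$$\eta(Rs)\le R^\alpha\eta(s),\quad \eta\le2\tilde\eta,\quad \tilde\eta(Rs)\le R^2\tilde\eta(s),\quad \int_s^\infty\frac{\tilde\eta(r)}{r^2}dr\le\ell(s),\tag{1.2}$$
$$\sum_{j\ge0}\frac{\eta(2^js)}{2^js}\ge\ell(s),\qquad \sum_{j\ge0}\frac{\tilde\eta(2^js)}{2^js}\le2\ell(s).\tag{1.3}$$
3. We put $f:=v/\omega$. After angular integration, $f^2dk=\alpha k^2\omega^{-3}d|k|=\alpha|k|\omega^{-2}d\omega$ on the support of $v$. Since $0\le1-|k|/\omega\le\mu^2/\omega^2$,
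$$\int_{\omega\ge K}f^2\,dk=-\log\eta(K)+O(1),\qquad K\ge0.\tag{1.4}$$
4. We put $U_k(y):=\frac12\big(\psi(y+k)+\psi(y-k)\big)-\psi(y)$ and $\delta:=\min\{\alpha/4,1/2\}$.

## 2 Strategy and Main Results

The exponent $\alpha$ has a heuristic explanation. The operator $\psi(p)-m$ generates jumps $x$ of the nucleon with intensity
$$\nu(dx):=\frac{m^2K_2(m|x|)}{2\pi^2x^2}\,dx,$$
where $K_n$ denotes the modified Bessel function. Two static meson clouds at distance $|x|$, with $\Lambda^{-1}\ll|x|\ll\mu^{-1}$, have overlap of order $(\Lambda|x|)^{-\alpha}$. Jumps should be suppressed by this factor, as tunnelling is in an Ohmic environment [L]. Their mean square length is then dominated by long jumps if $\alpha<1$, and by jumps of length $1/\Lambda$ if $\alpha>1$.

The proof has four steps.

1. We show that the bare nucleon momentum $P-P^f$ is rarely small. A crude estimate with exponent $\delta$ is uniform in an external momentum. This uniformity allows us to improve it to the exact exponent (Theorem 3.3).
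2. The Hessian of $\psi$ is small at large momenta. Hence the variational principle gives the upper bounds.
3. By doubling the phase of the ground state we bound $4\Delta(P)-\Delta(2P)$ from below (Lemma 4.4). Summation over dyadic momenta gives the lower bounds.
4. For $\alpha<1$ we prove a spectral gap uniform in $\Lambda$ and compute the limiting distribution of $P^f$.

We rely on the following known facts.

**Proposition 2.1.**

(i) *$H_P$ is self-adjoint on $D(H^f)$. The function $E$ is radial, $|E(P)-E(Q)|\le|P-Q|$, and $E(P)\ge E(0)$.*

(ii) *The essential spectrum of $H_P$ starts at $\Sigma(P):=\inf_k\{E(P-k)+\omega(k)\}$.*

(iii) *$E(P)$ is a simple isolated eigenvalue. Its normalized eigenvector $\Psi_P$ satisfies $Z_P:=|\langle\Omega,\Psi_P\rangle|^2>0$. With $\langle A\rangle_P:=\langle\Psi_P,A\Psi_P\rangle$, one has $\nabla E(P)=\langle\nabla\psi(P-P^f)\rangle_P$.*

The last inequality in (i) is from [G1], and (ii) is the HVZ theorem of [F, M]. We recall how (iii) follows. By (i) and $\omega(k)>|k|$ we have $\Sigma(P)>E(P)$. States with a meson outside the support of $v$ form an invariant subspace on which $H_P\ge\Sigma(P)$. The sign of $g$ is irrelevant, so let $g<0$. Then, on the Fock space over the support of $v$, the semigroup improves the positivity of momentum space wave functions. The Perron–Frobenius theorem and analytic perturbation theory give (iii).

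**Main Results.** The first theorem covers all model parameters.

**Theorem 2.2.** *For every $g\ne0$ there are $c,C>0$, depending only on $g$, such that for all $P\in\mathbb R^3$ and $r>0$*
$$c\,P^2\,\ell(m+|P|)\le E(P)-E(0)\le C\,P^2\,\ell(m+|P|),\tag{2.1}$$
$$c\,r\,\ell(m+r)\le\max_{|P|\le r}|\nabla E(P)|\le C\,r\,\ell(m+r).\tag{2.2}$$

The proof is in Section 4. For $s+\mu\le\Lambda/2$, integration gives
$$\ell(s)\asymp\frac1s\Big(\frac{s+\mu}{\Lambda}\Big)^{\alpha}+\begin{cases}0,&\alpha<1,\\ \Lambda^{-1}\log\frac{\Lambda}{s+\mu},&\alpha=1,\\ \Lambda^{-1},&\alpha>1.\end{cases}$$
Since $\ell$ is decreasing, we obtain the optimal form of (1.1).

**Corollary 2.3.** *Fix $g\neq0$, $\mu$, $\kappa$ and any $P_{\max}>0$. As $\Lambda\to\infty$,*
$$\sup_{m>0}\ \max_{|P|\le P_{\max}}|\nabla E(P)|\asymp\begin{cases}\Lambda^{-g^2/4\pi^2},&|g|<2\pi,\\ \Lambda^{-1}\log\Lambda,&|g|=2\pi,\\ \Lambda^{-1},&|g|>2\pi.\end{cases}$$
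*For fixed $m$ and $P\ne0$, the difference $E(P)-E(0)$ has the same order. The constants here may depend on the fixed quantities.*

**Remark 2.4.** By (2.1), the inverse effective mass $\lim_{P\to0}2\Delta(P)/P^2$ is comparable to $\ell(m)$. Choosing $m$ of order $\Lambda^{-\alpha}$ therefore keeps the effective mass of order one. The mass shell still becomes flat, by Corollary 2.3.

Below the critical coupling we can pass to the limit. Define
$$\Theta(x):=\alpha\int_\kappa^\infty\frac{r^2}{(r^2+\mu^2)^{3/2}}\,\frac{\sin r|x|}{r|x|}\,dr,\qquad \mu_\kappa:=\frac{\kappa+\omega(\kappa)}2\,e^{1-\kappa/\omega(\kappa)} .$$
For $\kappa=0$ one has $\Theta(x)=\alpha K_0(\mu|x|)$.

**Theorem 2.5.** *Let $0<|g|<2\pi$. There is $z(g)\in[1,\infty)$, depending only on $g$, such that for all fixed $m,\mu,\kappa,P$*
$$\lim_{\Lambda\to\infty}\Big(\frac{\Lambda}{\mu_\kappa}\Big)^{\alpha}\big(E(P)-E(0)\big)=z(g)\int(1-\cos P\cdot x)\,e^{\Theta(x)}\,\nu(dx).\tag{2.3}$$
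*The gradients in $P$ converge as well.*

The proof is in Section 5, where $z(g)$ is identified as $\lim Z_0e^{\|f\|^2}$. We do not evaluate this number. For $|g|\ge2\pi$ we determine the order of the mass shell, but not a limiting constant.

## 3 Momentum Distribution in the One-Particle States

We begin with the elementary bound
$$0\le\psi(y+k)-\psi(y)-k\cdot\nabla\psi(y)\le\frac{8k^2}{m+|k|+|y|}.\tag{3.1}$$
For $|k|\le\psi(y)/2$ it follows from $0\le\nabla^2\psi\le1/\psi$. Otherwise the middle expression is at most $2|k|$, and $m+|k|+|y|\le4|k|$. Averaging over $\pm k$ shows that $U_k(y)$ obeys the same bounds.

An *arc* is a triple $\iota=(k,a,b)$ with $k\in\mathbb R^3$ and $a<b$. It *covers* the times $u\in(a,b)$. On arcs we use the measure
$$\lambda(d\iota):=v(k)^2e^{-\omega(k)(b-a)}\,dk\,da\,db .$$
Let $\lambda_T$ be its restriction to arcs contained in $[-T,T]$. Let $\lambda_T^\circ$ be the further restriction to arcs that do not cover $0$.

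For a finite set $\xi$ of arcs, $p_\xi(u)$ is the sum of the momenta of the arcs covering $u$. Given a bounded interval $I$, a measure $\lambda'\le\lambda$ on the arcs in $I$, and a step function $q:I\to\mathbb R^3$, we put $y:=q+p_\xi$ and
$$\mathcal Z(\lambda',q):=\sum_{n\ge0}\frac1{n!}\int\lambda'^{\otimes n}(d\xi)\,\exp\Big(-\int_I\psi(y(u))\,du\Big).$$
Normalizing these weights defines a probability measure $\mathbb P_{\lambda',q}$ on sets of arcs. We write $\mathbb P$ and $\mathbb E$ when the data are clear.

Expand $e^{-2TH_P}$ in its Dyson series and apply Wick's theorem, using $b(k)h(P^f)=h(P^f+k)b(k)$. Each contraction gives one arc, as in [DS, P2]. The series converges absolutely because $\lambda_T$ is finite, and
$$\langle\Omega,e^{-2TH_P}\Omega\rangle=\mathcal Z(\lambda_T,-P).$$
In the same way, $\mathcal Z(\lambda_T,q)$ is the vacuum expectation of the time-ordered product of the operators $e^{-t_jH_{-q_j}}$, where $q_j$ and $t_j$ are the values and lengths of the steps of $q$. Write $\mathbb P_{P,T}:=\mathbb P_{\lambda_T,-P}$. Inserting a bounded function $h(P^f)$ at time $0$ gives
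$$\mathbb E_{P,T}\,h(p_\xi(0))=\frac{\langle e^{-TH_P}\Omega,h(P^f)e^{-TH_P}\Omega\rangle}{\|e^{-TH_P}\Omega\|^2}\ \xrightarrow[T\to\infty]{}\ \langle h(P^f)\rangle_P .\tag{3.2}$$
Note that $\mathbf 1(P^f=0)$ is the projection onto $\Omega$.

We use three properties of $\mathbb P_{\lambda',q}$.

*Conditioning.* Given the arcs outside a set $\mathcal A$, those in $\mathcal A$ have law $\mathbb P_{\lambda'|_{\mathcal A},q'}$. The step function $q'$ is $q$ plus the momentum of the given arcs.

*Adding an arc.* The Mecke formula [LP, Ch. 4] gives, for $F\ge0$,
$$\mathbb E\sum_{\iota\in\xi}F(\iota,\xi\setminus\{\iota\})=\int\lambda'(d\iota)\,\mathbb E\big[R_\iota F(\iota,\xi)\big],\qquad R_\iota:=e^{-\int_a^b[\psi(y+k)-\psi(y)]du}.\tag{3.3}$$
Here $e^{-\omega(b-a)}\le R_\iota\le e^{\omega(b-a)}$.

*Void probabilities.* Let $\mathbb E_t$ refer to the measure obtained by multiplying $\lambda'$ by $t$ on $\mathcal A$. Differentiating $\log\mathcal Z$ in $t$ gives
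$$-\log\mathbb P(\xi\cap\mathcal A=\emptyset)=\int_0^1dt\int_{\mathcal A}\lambda'(d\iota)\,\mathbb E_tR_\iota .\tag{3.4}$$

For $K\ge\sigma>0$ define
$$\mathcal C_{\sigma,K}:=\big\{(k,a,b):\ \omega\ge K,\ \ -(\sigma\omega)^{-1/2}<a<0<b<(\sigma\omega)^{-1/2}\big\},\qquad\mathcal C_\sigma:=\mathcal C_{\sigma,\sigma}.$$
These arcs lie in $(-1/\sigma,1/\sigma)$. With $\sigma$ understood, $V_K$ is the event that no arc belongs to $\mathcal C_{\sigma,K}$. The next three statements are uniform in $q$.

**Lemma 3.1.** *If $\lambda'=\lambda$ on $\mathcal C_\sigma$, then for $h\ge0$*
$$\mathbb E\big[h(y(0));V_\sigma^c\big]\le C\|h\|_{L^1}\sum_{K=2^j\sigma,\ j\ge0}\frac{\mathbb P(V_{2K})}{\sigma K^2}.$$

*Proof.* On $V_\sigma^c$ there is a $K=2^j\sigma$ such that $V_{2K}$ occurs and some arc lies in $\mathcal C_{\sigma,K}\setminus\mathcal C_{\sigma,2K}$. By (3.3), this $K$ contributes at most
$$\mathbb E\Big[\mathbf 1_{V_{2K}}\int_{\mathcal C_{\sigma,K}}\lambda(d\iota)\,R_\iota\,h(y(0)+k)\Big].$$
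We have $e^{-\omega(b-a)}R_\iota\le1$ and $v^2\le C/K$. The pair $(a,b)$ ranges over a set of area at most $1/(\sigma K)$. Integration over $k$ proves the claim. ∎

**Lemma 3.2.** *Suppose that $(u-d,u+d)\subset I$ and that $\lambda'=\lambda$ on the arcs contained in this interval. Then for $r>0$ and $k\in\mathbb R^3$*
$$\mathbb E\frac r{r+|y(u)|}\le C\min\Big\{1,\frac{r+\mu+1/d}\Lambda\Big\}^\delta,\qquad \mathbb E\,U_k(y(u))\le C|k|\min\Big\{1,\frac{|k|+\mu+1/d}\Lambda\Big\}^\delta .$$

*Proof.* We may take $u=0$. Let $K\ge\sigma\ge1/d$. By (3.4), the lower bound on $R_\iota$, and (1.4),
$$-\log\mathbb P(V_K)\ge\frac14\int_{\omega\ge K}f^2\big(1-e^{-2\sqrt{\omega/\sigma}}\big)^2dk\ge-\frac14\log\eta(K)-C .$$
Here we used $\int_\sigma^\infty e^{-\sqrt{\omega/\sigma}}d\omega/\omega\le C$. Hence $\mathbb P(V_K)\le C((K+\mu)/\Lambda)^\delta$. Lemma 3.1, applied to the indicator function of a ball, now gives
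$$\mathbb P(|y(0)|\le\sigma)\le C\big((\sigma+\mu)/\Lambda\big)^\delta,\qquad\sigma\ge1/d .$$
Insert this, with $\sigma=s+1/d$, into the general inequality
$$\mathbb E\frac1{r+|y|}\le\mathbb E\frac1{\max\{r,|y|\}}=\int_r^\infty\mathbb P(|y|\le s)\frac{ds}{s^2}.\tag{3.5}$$
Together with the trivial bound $1$, this proves the first claim. The second follows from (3.1). ∎

The factor $\frac14$ in this proof can now be removed by pairing $k$ with $-k$.

**Theorem 3.3.** *Suppose that $(-2/\sigma,2/\sigma)\subset I$. Suppose also that $\lambda'=\lambda$ on $\mathcal C_\sigma$ and on all arcs contained in $(-2/\sigma,0)$ or in $(0,2/\sigma)$. Then:*

(i) $\mathbb P(V_K)\le C\eta(K)$ *for $K\ge\sigma$.*

(ii) $\mathbb E[h(y(0));V_\sigma^c]\le C\|h\|_{L^1}\,\sigma^{-3}\,\tilde\eta(\sigma)$ *for $h\ge0$.*

*Proof.* We use (3.4) with $\mathcal A=\mathcal C_{\sigma,K}$. The arithmetic–geometric mean inequality gives
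$$\tfrac12\big(R_{(k,a,b)}+R_{(-k,a,b)}\big)\ge\exp\Big(-\int_a^bU_k(y(u))\,du\Big)\ge1-\int_a^bU_k(y(u))\,du .$$
The parameter $t$ in (3.4) affects only arcs that cover $0$. Thus Lemma 3.2 applies to $\mathbb E_t$ at every time $0<|u|<1/\sigma$, with $d=|u|$. Writing $l=b-a$, we get
$$\int_a^b\mathbb E_tU_k(y(u))\,du\le C\Big(\frac\omega\Lambda\Big)^\delta\big(\omega l+(\omega l)^{1-\delta}\big).$$
The $\lambda$-integral of the right-hand side over all arcs covering $0$ is at most $C\int f^2(\omega/\Lambda)^\delta dk\le C$. Therefore
$$-\log\mathbb P(V_K)\ge\lambda(\mathcal C_{\sigma,K})-C=\int_{\omega\ge K}f^2\big(1-e^{-\sqrt{\omega/\sigma}}\big)^2dk-C\ge-\log\eta(K)-C .$$
This is (i). Inserting it into Lemma 3.1 gives (ii). ∎

Take $\sigma=s$ and let $T\to\infty$ in $\mathbb P_{P,T}$. For all $P$ and all $s>0$ we obtain
$$\big\langle\mathbf 1(|P-P^f|\le s)\big\rangle_P\le C\tilde\eta(s).\tag{3.6}$$

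The last lemma of this section compares different external momenta. For $I=[-\tau,\tau]$, let $d(u)$ be the distance from $u$ to $\{-\tau,0,\tau\}$, and put
$$S(q):=\int_{-\tau}^\tau|q(u)|\min\Big\{1,\frac{|q(u)|+\mu+1/d(u)}\Lambda\Big\}^\delta du .$$

**Lemma 3.4.** *For $\lambda'\in\{\lambda_\tau,\lambda_\tau^\circ\}$ and every step function $q$,*
$$e^{-CS(q)}\le\frac{\mathcal Z(\lambda',q)}{\mathcal Z(\lambda',0)}\le1,\qquad\frac{\mathcal Z(\lambda_\tau^\circ,0)}{\mathcal Z(\lambda_\tau,0)}\ge\exp\Big(-\int f^2(1-e^{-\omega\tau})^2dk\Big).$$

*Proof.* The measure $\mathbb P_{\lambda',0}$ is invariant under reversal of all momenta. By Jensen's inequality, the first ratio is therefore at least
$$\exp\Big(-\int_{-\tau}^\tau\mathbb E_{\lambda',0}\,U_{q(u)}(p_\xi(u))\,du\Big).$$
Lemma 3.2 with $d=d(u)$ bounds this from below by $e^{-CS(q)}$.

Let $X$ be the Lévy process with $\mathbf E\,e^{ip\cdot(X_b-X_a)}=e^{-(b-a)(\psi(p)-m)}$. Then $e^{-\int(\psi(y)-m)du}=\mathbf E\,e^{i\int y\cdot dX}$. Summing over the arcs gives
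$$\mathcal Z(\lambda',q)=e^{-2m\tau}\,\mathbf E\Big[e^{i\int q\cdot dX}\exp\int\lambda'(d\iota)\cos\big(k\cdot(X_b-X_a)\big)\Big].$$
Taking absolute values proves the upper bound. Passing from $\lambda_\tau$ to $\lambda_\tau^\circ$ changes the last exponent by at most the mass of $\lambda_\tau-\lambda_\tau^\circ$. This mass equals $\int f^2(1-e^{-\omega\tau})^2dk$. ∎

## 4 Bounds on the Effective Velocity and the Mass Shell

**Proof of the upper bounds in Theorem 2.2.** Use $\Psi_P$ as a trial state for $H_{P+h}$. By (3.1), (3.5), (3.6) and (1.2),
$$E(P+h)\le E(P)+h\cdot\nabla E(P)+Ch^2\ell(m+|h|)\qquad\text{for all }P,h\in\mathbb R^3.\tag{4.1}$$
Since $\nabla E(0)=0$, this gives the upper bound in (2.1).

Next choose $h$ of length $|P|$, pointing opposite to $\nabla E(P)$. From $E(P+h)\ge E(0)$ we get
$$|P|\,|\nabla E(P)|\le\Delta(P)+CP^2\ell(m+|P|)\le CP^2\ell(m+|P|).$$
The function $r\ell(m+r)=\frac r{m+r}\,(m+r)\ell(m+r)$ is non-decreasing. The upper bound in (2.2) follows. ∎

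For the lower bounds we first control long arcs. Put
$$\bar\lambda(d\iota):=v^2e^{-\omega(b-a)/2}\,dk\,da\,db .$$
Under $\bar\lambda$, the arcs that cover a given time and have length at least $D$ have momentum density
$$v^2\int_D^\infty l\,e^{-\omega l/2}\,dl\le Cf^2e^{-\omega D/4}.\tag{4.2}$$

**Lemma 4.1.** *There is $\varepsilon_0>0$, depending only on $g$, with the following property. If $|P|\le\varepsilon_0\Lambda$ and $0\le F\in L^1(\bar\lambda)\cap L^2(\bar\lambda)$, then*
$$\limsup_{T\to\infty}\mathbb E_{P,T}\sum_{\iota\in\xi}F(\iota)\le\int F\,d\bar\lambda,\qquad \limsup_{T\to\infty}\mathbb E_{P,T}\Big(\sum_{\iota\in\xi}F(\iota)\Big)^2\le\Big(\int F\,d\bar\lambda\Big)^2+\int F^2d\bar\lambda .$$
*For finite $T$ the same bounds hold with an additional factor $Z_P^{-1}$.*

*Proof.* We first show that
$$E(P-k)\ge E(P)-\tfrac12\omega(k)\qquad\text{for all }k.\tag{4.3}$$
If $\omega(k)\ge2|P|$, this follows from $E(P-k)\ge E(0)\ge E(P)-|P|$. Otherwise $\mu,|k|<2|P|$. On the ball of radius $3|P|$, the upper bound in (2.2) then gives
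$$|\nabla E|\le C\int_1^\infty\min\{1,5\varepsilon_0r\}^\alpha\,\frac{dr}{r^2}.$$
For small $\varepsilon_0$ this is at most $\frac12$, which proves (4.3).

By iteration of (3.3), the $n$-th factorial moment measure of $\mathbb P_{P,T}$ has density $\mathcal Z(\lambda_T,p_\zeta-P)/\mathcal Z(\lambda_T,-P)$ with respect to $\lambda_T^{\otimes n}(d\zeta)$. Suppose that the arcs of $\zeta$ lie in $[-t,t]$. Write the numerator as a product of semigroups, and use (4.3) and the subadditivity of $\omega$. The density is then at most
$$\frac{\|e^{-(T-t)(H_P-E(P))}\Omega\|^2}{\|e^{-T(H_P-E(P))}\Omega\|^2}\prod_{(k,a,b)\in\zeta}e^{\omega(k)(b-a)/2}.$$
The quotient is at most $Z_P^{-1}$ and tends to $1$ as $T\to\infty$. Dominated convergence for $n=1,2$ finishes the proof. ∎

The next two lemmas compare the weight of $P^f$ near $0$ with its weight near $P$.

**Lemma 4.2.** *For $|P|\le\varepsilon_0\Lambda$ and $s\ge0$,*
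$$\big\langle\mathbf 1(|P^f|\le s)\big\rangle_P\ge c\,\eta(s)\exp\Big(-C\frac{|P|}{s+\mu}\Big(\frac{|P|}\Lambda\Big)^\delta\Big).$$

*Proof.* It suffices to treat $s>0$. Let $\tau:=A/(s+\mu)$, where $A\ge1$ is fixed below. Call an arc *inner* if it is contained in $[-\tau,\tau]$, and *outer* otherwise. Let $p_{\rm out}(u)$ be the total momentum of the outer arcs covering $u$, and put $q:=p_{\rm out}-P$.

Condition $\mathbb P_{P,T}$ on the outer arcs. By Lemma 3.4, the probability that no inner arc covers $0$ is
$$\frac{\mathcal Z(\lambda_\tau^\circ,q)}{\mathcal Z(\lambda_\tau,q)}\ge e^{-CS(q)}\,\frac{\mathcal Z(\lambda_\tau^\circ,0)}{\mathcal Z(\lambda_\tau,0)}\ge e^{-CS(q)-CA^2}\,\eta(s).\tag{4.4}$$
In the last step we used (1.4) for $\omega\ge s+\mu$, and $1-e^{-\omega\tau}\le\omega\tau$ for $\omega<s+\mu$.

An outer arc covering $u\in(-\tau,\tau)$ has length at least $\tau-|u|$. Also, $\omega^{-1}\min\{1,|k|/s\}\le2/(s+\mu)$. Hence Lemma 4.1 and (4.2) give
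$$\limsup_{T\to\infty}\mathbb P_{P,T}\big(|p_{\rm out}(0)|>s\big)\le C\int f^2\min\Big\{1,\frac{|k|}s\Big\}e^{-\omega\tau/4}dk\le\frac C{(s+\mu)\tau}=\frac CA .$$
Fix $A$, depending only on $g$, so that this is at most $\frac15$.

Put $N(u):=|P|+\min\{\Lambda,1/d(u)\}$. For $j=1,2$ we have
$$\int f^2|k|^je^{-\omega d/4}dk\le C\min\{\Lambda,1/d\}^j .$$
Thus the second moment bound of Lemma 4.1 yields $\limsup_T\mathbb E_{P,T}|q(u)|^2\le CN(u)^2$. Since $\mu\le A/d(u)$, the integrand of $S(q)$ is at most $C\Lambda^{-\delta}(|q|+N)^{1+\delta}$. Consequently
$$\limsup_{T\to\infty}\mathbb E_{P,T}S(q)\le C\Lambda^{-\delta}\int_{-\tau}^\tau N(u)^{1+\delta}du\le C\big(1+\tau|P|^{1+\delta}\Lambda^{-\delta}\big)=:M .$$
The finite-$T$ bound in Lemma 4.1 justifies taking the limit inside the integral.

For large $T$, with probability at least $\frac12$, both $|p_{\rm out}(0)|\le s$ and $S(q)\le5M$ hold. The claim follows from (4.4) and (3.2). ∎

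**Lemma 4.3.** *Let $0<|P|\le\varepsilon_0\Lambda$, $L\ge1$ and $s=|P|/L$. Then*
$$\big\langle e^{-(P-P^f)^2/s^2}\big\rangle_P\le CL^{-1/(2+\alpha)}\,\tilde\eta(s).$$

*Proof.* Let $\sigma=Rs$ with $R\ge1$, and consider $\mathbb E_{P,T}\,e^{-y(0)^2/s^2}$ for large $T$. By Theorem 3.3(ii) and (1.2), the event $V_\sigma^c$ contributes at most $CR^{-1}\tilde\eta(s)$.

Let $p'$ be the total momentum of the arcs that cover $0$ and do not belong to $\mathcal C_\sigma$. On $V_\sigma$ we have $y(0)=p'-P$. Conditioning on these arcs preserves the hypotheses of Theorem 3.3. Therefore $V_\sigma$ contributes at most
$$C\eta(\sigma)\,\mathbb E_{P,T}\,e^{-(p'-P)^2/s^2}\le C\eta(\sigma)\Big(e^{-L^2/4}+\frac{2\,\mathbb E_{P,T}|p'|}{|P|}\Big).$$
Each arc contributing to $p'$ has $\omega<\sigma$ or has length at least $(\sigma\omega)^{-1/2}$. By Lemma 4.1 and (4.2),
$$\limsup_{T\to\infty}\mathbb E_{P,T}|p'|\le C\int f^2|k|\,e^{-\frac14\sqrt{\omega/\sigma}}\,dk\le C\sigma .$$
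Altogether we obtain the bound $C\tilde\eta(s)(R^{-1}+R^{1+\alpha}/L)$. Choose $R=L^{1/(2+\alpha)}$. ∎

To turn these estimates into energy bounds we decompose the kinetic energy. For an interval $J\subset(0,\infty)$ put
$$G_J(p):=\int_J\frac{e^{-t(m^2+p^2)}}{2\sqrt\pi\,t^{3/2}}\,dt,\qquad \nu_J(dx):=\Big(\int_J\frac{e^{-tm^2-x^2/4t}}{16\pi^2t^3}\,dt\Big)dx .$$
Then $\nu_J\le\nu_{(0,\infty)}=\nu$ and
$$\psi(p)-m=\int(1-\cos p\cdot x)\,\nu(dx).$$
If $J$ is bounded away from $0$, then $\nu_J$ is finite, has a bounded density, and $G_J(p)=\int\cos(p\cdot x)\,\nu_J(dx)$.

**Lemma 4.4.** *For all $P$ and all $J$ bounded away from $0$,*
$$\Delta(P)\ge\big\langle G_J(P^f)-G_J(P-P^f)\big\rangle_P,\tag{4.5}$$
$$4\Delta(P)-\Delta(2P)\ge\big\langle2G_J(P^f)-4G_J(P-P^f)\big\rangle_P .\tag{4.6}$$
*In particular, $J=\emptyset$ gives $\Delta(2P)\le4\Delta(P)$.*

*Proof.* We use the Schrödinger representation $\mathcal F\cong L^2(\mathcal Q)$ for the real subspace $\{h:\overline{h(k)}=h(-k)\}$; see [Si, Ch. I]. In it the interaction is multiplication by a real function. The unitaries $T_x:=e^{-ix\cdot P^f}$ are induced by measure preserving maps. The operator $H^f$ generates a stationary reversible Markov process $(\varphi_t)$. Thus
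$$\langle\phi,H^f\phi\rangle=\lim_{t\downarrow0}\frac1{2t}\mathbf E\,|\phi(\varphi_t)-\phi(\varphi_0)|^2,$$
$$\langle\phi,(\psi(P-P^f)-m)\phi\rangle=\frac12\int\nu(dx)\,\|\phi-e^{iP\cdot x}T_x\phi\|^2 .$$

For $w\in\mathbb C$ put $w^{\sharp}:=w^2/|w|$, with $0^\sharp:=0$. If $\vartheta$ is the angle between $w_1$ and $w_2$, then
$$|w_1-w_2|^2=(|w_1|-|w_2|)^2+2|w_1w_2|(1-\cos\vartheta),$$
$$4|w_1-w_2|^2=|w_1^\sharp-w_2^\sharp|^2+3(|w_1|-|w_2|)^2+4|w_1w_2|(1-\cos\vartheta)^2 .$$

Take $\phi=\Psi_P$ and apply the second identity in both quadratic forms. It shows that the unit vectors $|\phi|$ and $\phi^\sharp$ belong to the form domain. They have the same interaction energy as $\phi$. Moreover, $(e^{iP\cdot x}T_x\phi)^\sharp=e^{2iP\cdot x}T_x\phi^\sharp$. Hence
$$4E(P)\ge\langle\phi^\sharp,H_{2P}\phi^\sharp\rangle+3\langle|\phi|,H_0|\phi|\rangle+2\int\nu_J(dx)\int_{\mathcal Q}|\phi|\,|T_x\phi|\,(1-\cos\vartheta_x)^2,$$
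where $\vartheta_x$ is the angle between $\phi$ and $e^{iP\cdot x}T_x\phi$. The first two terms are at least $E(2P)+3E(0)$. In the third use $(1-\cos\vartheta)^2\ge1-2\cos\vartheta$ together with
$$\int_{\mathcal Q}|\phi|\,|T_x\phi|\ge\langle\cos(x\cdot P^f)\rangle_P,\qquad\int_{\mathcal Q}|\phi|\,|T_x\phi|\cos\vartheta_x=\big\langle\cos\big(x\cdot(P-P^f)\big)\big\rangle_P .$$
This proves (4.6). The first identity gives (4.5) in the same way. ∎

**Proof of the lower bounds in Theorem 2.2.** Let $P\ne0$, and write $D(r):=\Delta(Q)/r^2$ for $|Q|=r$. By Lemma 4.4, $D(r)\ge D(2r)\ge0$.

We first treat large momenta. Since $H^f\ge|P^f|$, completing the square with one half of $H^f$ gives
$$H_Q\ge|Q-P^f|+\tfrac12H^f-2\int\frac{v^2}{\omega}\,dk\ge\tfrac12|Q|-2\alpha\Lambda .$$
Also $E(0)\le m$. Hence $D(r)\ge1/(4r)$ for $r\ge4m+8\alpha\Lambda$. Doubling $|P|$ until it reaches this range yields
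$$D(|P|)\ge\frac c{m+|P|+\Lambda}.\tag{4.7}$$
If $m+|P|\ge\Lambda$, this is the lower bound in (2.1). Assume from now on that $m+|P|<\Lambda$.

For $s\ge m$ and $J=[s^{-2},2s^{-2}]$ we have
$$c\,s\,\mathbf 1(|p|\le s)\le G_J(p)\le C\,s\,e^{-p^2/s^2}.$$
Let $L\ge1$, and choose $0<\varepsilon\le\varepsilon_0$ with $L\varepsilon^\delta\le1$. Apply (4.6) and Lemmas 4.2 and 4.3 at a momentum of length $Ls$. For $m\le s\le\varepsilon\Lambda/L$ this gives
$$4L^2\big(D(Ls)-D(2Ls)\big)\ge c_1\frac{\eta(s)}s-C_1L^{-1/(2+\alpha)}\frac{\tilde\eta(s)}s,\tag{4.8}$$
where $c_1,C_1$ do not depend on $L$. Fix $L$ so that $2C_1L^{-1/(2+\alpha)}\le c_1/2$, and then fix $\varepsilon$. Both depend only on $g$.

Let $s_0$ be the smallest number of the form $2^j|P|/L$, $j\ge0$, that is at least $m$. Then $s_0\le2(m+|P|)$. Sum (4.8) over all $s=2^js_0\le\varepsilon\Lambda/L$. The omitted terms $\eta(s)/s$ add up to at most $2L/(\varepsilon\Lambda)$. By (1.3),
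$$4L^2D(|P|)\ge4L^2D(Ls_0)\ge\frac{c_1}2\,\ell(s_0)-\frac{2c_1L}{\varepsilon\Lambda}.$$
This also holds if the sum is empty.

By (4.7) we have $1/\Lambda\le CD(|P|)$. Hence $\ell(s_0)\le CD(|P|)$. Since $\ell(s_0)\ge\ell(2(m+|P|))\ge\frac12\ell(m+|P|)$, this proves (2.1). The lower bound in (2.2) follows by the mean value theorem. ∎

## 5 The Limiting Shape of the Mass Shell

In this section $\alpha<1$ and $\Lambda$ is large. Constants may now depend also on $P,m,\mu,\kappa$, and they are locally uniform in these parameters. Lemma 4.2 with $s=0$ gives $Z_P\ge c\Lambda^{-\alpha}$.

**Lemma 5.1.** *The distance from $E(P)$ to the rest of the spectrum of $H_P$ is at least $c$.*

*Proof.* Let $H':=H_P+\Lambda^\alpha|\Omega\rangle\langle\Omega|$ and $E':=\inf\operatorname{spec}H'$. By the min-max principle, the gap of $H_P$ is at least $E'-E(P)$. Since $\Delta(P)\to0$, we may assume that $E'\le E(0)+\mu/2$.

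Then $E'<\Sigma(P)$. The argument for Proposition 2.1(iii) gives a simple, normalized ground state $\Psi'$ of $H'$ that is not orthogonal to $\Omega$. We claim that
$$|\langle\Omega,\Psi'\rangle|^2\ge c\Lambda^{-\alpha}.\tag{5.1}$$
This proves the lemma, because $E'\ge E(P)+\Lambda^\alpha|\langle\Omega,\Psi'\rangle|^2$.

The arc expansion for $H'$ carries the additional weight $e^{-\Lambda^\alpha t_0(\xi)}$, where $t_0(\xi)$ is the total time covered by no arc. The moment bounds of Lemma 4.1 remain true for it. Indeed, at times covered by an arc of $\zeta$ the additional weight is absent, and $E(P-k)\ge E(0)\ge E'-\mu/2$ replaces (4.3). At all other times the generator is $H'$.

Now repeat the proof of Lemma 4.2. Only (4.4) changes. In its denominator we bound the additional weight by $1$. In its numerator we bound the weight from below by counting all the time in $[-\tau,\tau]$ that no inner arc covers. Including this term in the Jensen inequality of Lemma 3.4 produces the factor
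$$\exp\Big(-\Lambda^\alpha\int_{-\tau}^\tau\mathbb P_{\lambda_\tau^\circ,0}(\text{no arc covers }u)\,du\Big).$$
Apply Theorem 3.3(i) at time $u$, with $\sigma=2/d(u)$. It bounds the probability by $C\Lambda^{-\alpha}(\mu+2/d(u))^\alpha$. Since $\alpha<1$ and $\tau\le A/\mu$, the factor is at least $c$. Letting $s\downarrow0$ proves (5.1). ∎

Lemma 5.1 and the lower bound on $Z_P$ make the convergence in (3.2) quantitative. For $T=(\log\Lambda)^2$ and bounded $h$,
$$\langle h(P^f)\rangle_P=\mathbb E_{P,T}\,h(p_\xi(0))+O(\Lambda^{-2})\|h\|_\infty,\qquad Z_0=\big(1+O(\Lambda^{-1})\big)\frac{\mathcal Z(\lambda_T^\circ,0)}{\mathcal Z(\lambda_T,0)} .\tag{5.2}$$

**Lemma 5.2.** *The limit $z(g):=\lim_{\Lambda\to\infty}Z_0\,e^{\|f\|^2}$ exists in $[1,\infty)$ and does not depend on $m,\mu,\kappa$.*

*Proof.* Fix $\Lambda$ and $T=(\log\Lambda)^2$. Move $(m,\mu,\kappa)$ along a segment in a compact convex set of admissible parameters, and denote the derivative along it by a dot. Let $\lambda'\in\{\lambda_T,\lambda_T^\circ\}$, with total mass $|\lambda'|$. Then
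$$\big(\log\mathcal Z(\lambda',0)-|\lambda'|\big)^{\displaystyle\cdot}=\int\dot\lambda'(d\iota)\,\big(\mathbb ER_\iota-1\big)-\int_{-T}^T\mathbb E\,\dot\psi(p_\xi(u))\,du .\tag{5.3}$$

Put $B(u):=\Lambda^{-\delta}(1+1/d(u))^\delta$, where $d$ refers to $\tau=T$. We have $|\dot\psi(y)|\le C/(1+|y|)$ and $\mathbb ER_\iota=\mathcal Z(\lambda',k\mathbf 1_{(a,b)})/\mathcal Z(\lambda',0)$. Lemmas 3.2 and 3.4 therefore give
$$\mathbb E|\dot\psi(p_\xi(u))|\le CB(u),\qquad|\mathbb ER_\iota-1|\le C\omega^{1+\delta}\int_a^bB(u)\,du .$$
Let $dA$ be the surface measure on $|k|=\kappa$, and let $l=b-a$. Then
$$|\dot\lambda'|(d\iota)\le C\omega^{-3}(1+\omega l)e^{-\omega l}\,(dk+dA)\,da\,db .$$
Integration over the arcs covering a given $u$ leaves $C\omega^{-5}(dk+dA)$, and $\omega^{\delta-4}$ is integrable. Hence (5.3) is bounded in modulus by $C\int B\,du\le CT\Lambda^{-\delta}$.

Subtract the two choices of $\lambda'$. Use (5.2) and $|\lambda_T|-|\lambda_T^\circ|=\|f\|^2+O(\Lambda^{-1})$. It follows that
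$$W(m,\mu,\kappa,\Lambda):=\log Z_0+\|f\|^2$$
changes by $O(\Lambda^{-\delta}\log^2\Lambda)$ along the segment.

A dilation of the meson momenta shows that $W$ is unchanged when all four arguments are multiplied by the same positive number. Thus replacing $\Lambda$ by any $\Lambda'\in[\Lambda,2\Lambda]$ also changes $W$ by $O(\Lambda^{-\delta}\log^2\Lambda)$. These errors are summable over dyadic $\Lambda$. So $W$ converges, and its limit does not depend on $(m,\mu,\kappa)$. Finally, Lemma 3.4 with $\tau\to\infty$ gives $W\ge0$. ∎

**Proof of Theorem 2.5.** Define the measure $\varrho_\Lambda:=\sum_{n\ge0}\frac1{n!}(f^2dk)^{*n}$ on $\mathbb R^3$. As $\Lambda\to\infty$ it increases to a measure $\varrho$. Its Fourier transform is $e^{\Theta_\Lambda}$, where $\Theta_\Lambda(x):=\int f^2\cos(k\cdot x)\,dk$. Angular integration and $|\sin t|\le\min\{1,|t|\}$ show that, for $x\neq 0$,
$$\Theta_\Lambda(x)\to\Theta(x),\qquad e^{\Theta_\Lambda(x)}\le C(1+|x|^{-\alpha}).\tag{5.4}$$
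Denote the integral in (2.3) by $\mathcal E(P)$. The density of $\nu$ is $O(|x|^{-4})$ and decays exponentially. Since $\alpha<1$, the function $\mathcal E$ is finite and differentiable.

Separating the set $\zeta$ of arcs that cover $0$ gives
$$\mathbb E_{P,T}\,h(p_\xi(0))=\sum_{n\ge0}\frac1{n!}\int(\lambda_T-\lambda_T^\circ)^{\otimes n}(d\zeta)\;h(p_\zeta(0))\,\frac{\mathcal Z(\lambda_T^\circ,p_\zeta-P)}{\mathcal Z(\lambda_T,-P)} .\tag{5.5}$$

*Upper bound.* Take total momentum $0$ in (5.5), apply Lemma 3.4, and let $T\to\infty$. For bounded $h\ge0$ this yields $\langle h(P^f)\rangle_0\le Z_0\int h\,d\varrho_\Lambda$. We apply this to
$$U_P(p)=\int(1-\cos P\cdot x)\cos(p\cdot x)\,\nu(dx).$$
Using $\Psi_0$ as a trial state for $H_P$ and $H_{-P}$, we obtain
$$\Delta(P)\le\langle U_P(P^f)\rangle_0\le Z_0\int(1-\cos P\cdot x)\,e^{\Theta_\Lambda(x)}\,\nu(dx).$$
By (5.4), $\limsup\Delta(P)/Z_0\le\mathcal E(P)$.

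*Lower bound.* Take $T=(\log\Lambda)^2$ in (5.5). For each fixed $\zeta$, both $S(-P)$ and $S(p_\zeta-P)$ are $O(T\Lambda^{-\delta})$. Consider the quotient in (5.5), divided by $Z_0$. By Lemma 3.4 and (5.2), it tends to $1$ for each $\zeta$, and it is at most $1+o(1)$ uniformly in $\zeta$. Dominated convergence and (5.2) give
$$Z_0^{-1}\langle h(P^f)\rangle_P\to\int h\,d\varrho$$
for every bounded $h\ge0$ with finite integral.

Let $J=[t,\infty)$ with $t>0$. By monotone convergence and (5.4),
$$\int G_J(Q-p)\,\varrho(dp)=\int\cos(Q\cdot x)\,e^{\Theta(x)}\,\nu_J(dx)<\infty\qquad\text{for all }Q.$$
Hence (4.5) implies
$$\liminf_{\Lambda\to\infty}\frac{\Delta(P)}{Z_0}\ge\int(1-\cos P\cdot x)\,e^{\Theta(x)}\,\nu_J(dx).$$
Letting $t\downarrow0$ shows that $\Delta(P)/Z_0\to\mathcal E(P)$.

*Normalization and gradient.* Direct integration gives
$$\|f\|^2=\alpha\Big[\log\big(r+\omega(r)\big)-\frac r{\omega(r)}\Big]_{r=\kappa}^{r=\Lambda}=\alpha\log\frac\Lambda{\mu_\kappa}+o(1).$$
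Together with Lemma 5.2 this proves (2.3).

By (2.2), the vectors $(\Lambda/\mu_\kappa)^\alpha\nabla E(P)$ are bounded. By (4.1) and $\ell(m)\le C\Lambda^{-\alpha}$, each of their limit points $w$ satisfies
$$z(g)\big(\mathcal E(P+h)-\mathcal E(P)\big)\le h\cdot w+Ch^2\qquad\text{for all }h\in\mathbb R^3 .$$
This forces $w=z(g)\nabla\mathcal E(P)$. ∎
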